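# Everpresent Lambda: The Edge of Structural Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

In the everpresent Λ model, a fluctuating cosmological term drives a linear combination of the Friedmann equation, with weight $\nu$, and the acceleration equation, with weight $\mu$. Simulations by Ahmed and Sorkin indicated that Λ tracks the ambient density whenever $0\le\mu\le3\nu$. For small fluctuation amplitude $\alpha$, we prove that it does so for $\mu<3\nu$, over exponentially many e-folds and with a limiting law independent of $\mu/\nu$. We also prove that tracking fails at $\mu=3\nu$ in a radiation-filled universe, where the noise generates a systematic drift. The transition occupies a window of width $\alpha^2$ in $\mu/\nu$. Within it we obtain the distribution of the expansion rate, and the probability of continued expansion, in closed form.

## 1 Introduction

Causal set theory suggests that the cosmological term fluctuates about zero with a magnitude $V^{-1/2}$, where $V$ is a spacetime volume [1]. Ahmed, Dodelson, Greene and Sorkin [2] made this into a model by summing independent contributions from the elements in the past light cone. In a spatially flat universe with scale factor $a$ and conformal time $\eta$, the continuum form of their ansatz is

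$$
\Lambda=\alpha\frac{W(V)}{V},\qquad V(\eta)=\frac{4\pi}{3}\int^{\eta}a(\tilde\eta)^4(\eta-\tilde\eta)^3\,d\tilde\eta . \tag{1}
$$

Here $W$ is a standard Brownian motion and $8\pi G=1$. Conventions for $\alpha$ vary in the literature, and ours is fixed by (1).

A varying Λ cannot satisfy both cosmological Einstein equations if matter is conserved, so one has to choose an equation of motion. Ahmed and Sorkin [3] asked how much depends on this choice. They studied the *mixed equation*

$$
\nu\,(3H^2-\Lambda-\rho)+\mu\,(2\dot H+3H^2-\Lambda+p)=0 , \tag{2}
$$

where $H=\dot a/a$, and $\rho$ and $p$ are the density and pressure of radiation and dust. We take $\mu,\nu\ge0$. The case $\mu=0$ is the Hamiltonian constraint (HCEq) used in [2], the case $\mu=3\nu$ is the trace equation (TrEq), and $\nu=0$ is the acceleration equation.

With $\Lambda=0$, they showed that violations of the constraint grow relative to the radiation density when $\mu>3\nu$, and that TrEq is marginal. With the fluctuations included, their simulations showed Λ tracking $\rho$ throughout $0\le\mu\le3\nu$. They concluded that the model is structurally stable on that range.

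Other work has dealt mainly with HCEq and with observations. Barrow [4] argued for a strong bound on $\alpha$ from inhomogeneities, and remarked that a stochastic differential equation would make the model more rigorous. Zwane, Afshordi and Sorkin [5] fitted a simplified Gaussian model to cosmological data. Das, Nasiri and Yazdi [6, 7] studied the statistics, correlation time and failure rate of HCEq histories and tested them against data. To our knowledge, the evidence for structural stability with a fluctuating Λ has remained numerical.

The difficulty is feedback: Λ changes the expansion, which changes the volume, which sets both the size of Λ and the rate at which it fluctuates. In this paper we control the feedback for small $\alpha$. Section 2 shows that it is harmless for fixed $\mu/\nu<3$ (Theorem 1). Section 3 shows that it is decisive near $\mu/\nu=3$, and determines the outcome there and beyond (Theorem 2). In particular, for radiation governed by TrEq,

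$$
\frac{3H^2}{\rho}=a^{-\left(\frac{7112}{297\pi}+o(1)\right)\alpha^2}
$$

once $\log a\gg\alpha^{-2}$, over the long range of scale factors specified below. The ratio $\Lambda/\rho$ is carried to zero with it.

The probabilistic tools are classical. We use Doob's representation of the Ornstein–Uhlenbeck process [8], the corrector method for rapidly forced equations [9, 10], and Dufresne's identity [11]. The last states that, for a standard Brownian motion $b$ and $q>0$,

$$
\int_0^\infty e^{\,b(t)-qt/2}\,dt\ \overset{\rm law}{=}\ \frac{2}{G_q}, \tag{3}
$$

where $G_q$ has the gamma density $x^{q-1}e^{-x}/\Gamma(q)$. For $q\le0$ the integral diverges almost surely.

## 2 The Mixed Equation in Its Stable Range

Let $N=\log a$, and let a prime denote $d/dN$. For $N<0$ we take the Friedmann solution with $\Lambda=0$. At $N=0$ we switch on (1) and (2), keeping $H$ continuous if $\mu>0$. The universe *halts* if $H$ reaches zero. It *survives to $N$* if it reaches that e-fold without halting.

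Put

$$
w=\frac{3H^2}{\rho},\qquad k=\frac{3(\mu+\nu)}{\mu},\qquad \delta=k-4=\frac{3\nu-\mu}{\mu},\qquad \gamma=-\frac{\rho'}{\rho}\in[3,4].
$$

Since $2\dot H=(H^2)'$ and $\rho'=-3(\rho+p)$, equation (2) becomes

$$
w'=-(k-\gamma)(w-1)+k\,\Lambda/\rho . \tag{4}
$$

For $\mu=0$ it is simply $w-1=\Lambda/\rho$.

The noise is best described with a second clock, $s=\log\big(V/V|_{N=0}\big)$. As a function of $s$, the variable $\xi=W(V)/\sqrt V$ is a stationary Gaussian process with covariance $e^{-|s-\tilde s|/2}$. It satisfies

$$
d\xi=-\tfrac12\xi\,ds+dB , \tag{5}
$$

where $B$ is a standard Brownian motion independent of $\xi(0)$. Its law does not depend on $\alpha$, $\mu$ or $\nu$.

Write $V_j=d^jV/d\eta^j$, so that $V_4=8\pi a^4$ and $d\eta/ds=V/V_1$. With $s$ as independent variable, the model is a system of ordinary differential equations with continuous forcing $\xi(s)$, locally Lipschitz while $H>0$. Its solution is therefore unique and adapted to $\xi$. It continues as long as $\log w$ stays bounded.

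Integrating $V_4=8\pi a^4$ four times gives

$$
V(N)=8\pi\int_{N_1<N_2<N_3<N_4<N}e^{4N_1}\prod_{i=1}^4\frac{dN_i}{e^{N_i}\sqrt{\rho(N_i)w(N_i)/3}} . \tag{6}
$$

Let $V_*(N)$ be the same integral with $w\equiv1$, and let $R=\sqrt{V_*/V}$. Then $V/V_*$ is a weighted average of $\prod_i w(N_i)^{-1/2}$. Hence $R$ lies between the infimum and supremum of $w$ over the past. Moreover,

$$
\frac{\Lambda}{\rho}=\sigma_*(N)\,R\,\xi(s),\qquad s=s_*(N)-2\log R, \tag{7}
$$

where $\sigma_*=\alpha/(\rho\sqrt{V_*})$ and $s_*=\log\big(V_*(N)/V_*(0)\big)$ are deterministic.

For constant $\gamma$, equation (6) gives $s_*=2\gamma N$ and

$$
\rho^2V_*=72\pi\prod_{i=1}^4\big(4+i(\gamma/2-1)\big)^{-1}.
$$

This equals $3\pi/70$ for radiation and $16\pi/165$ for dust. For any mixture, inserting $\gamma\le4$ in (6) shows that $s_*\le8N$ and $\sigma_*\le\sigma$, where

$$
\sigma^2=\frac{70}{3\pi}\,\alpha^2 .
$$

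Both are equalities for pure radiation.

**Lemma 1.** *For $K,T>0$,*
$$
\mathbb P\Big(\sup_{0\le s\le T}|\xi|\ge K\Big)\le4(1+TK^2)e^{-K^2/2}.
$$

*Proof.* Cover $[0,T]$ by at most $1+TK^2$ intervals of length $K^{-2}$. By stationarity, on each of them $\xi$ has the law of $e^{-s/2}W(e^s)$ for $0\le s\le K^{-2}$. The maximal inequality for $W$ bounds the probability of reaching $\pm K$ there by $2\exp(-\frac12K^2e^{-1/K^2})\le4e^{-K^2/2}$. ∎

**Theorem 1.** *Let $0\le\mu<3\nu$, with any mixture of radiation and dust. Choose $0<m\le\frac12$ and $N_1>0$, and put*

$$
A=\frac{3(\mu+\nu)}{3\nu-\mu},\qquad K=\frac{m}{(1+m)A\sigma}.
$$

*With probability at least $1-4\big(1+(8N_1+2)K^2\big)e^{-K^2/2}$, the universe survives to $N_1$, and throughout $0\le N\le N_1$ the quantities in (4) and (7) satisfy*

$$
|w-1|\le m,\qquad |R-1|\le m,\qquad |s-s_*(N)|\le3m .
$$

*Proof.* Suppose that $|\xi|<K$ on $[0,8N_1+2]$. As long as $N\le N_1$ and $|w-1|\le m$ has held throughout the past, we have $|R-1|\le m$. Hence

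$$
|s-s_*|\le-2\log(1-m)\le3m,
$$

so $s<8N_1+2$. Equation (7) then gives $|\Lambda/\rho|<(1+m)\sigma K=m/A$.

For $\mu>0$ we have $k-\gamma\ge\delta$ and $k/\delta=A$, so integrating (4) yields $|w-1|<m$. For $\mu=0$ we have $A=1$, and the same inequality is immediate. The value $m$ is therefore never attained. Lemma 1 supplies the probability. ∎

For example, take $m=\frac12$, $A\alpha=0.02$ and $N_1=74$, an expansion by about $10^{32}$. The bound on the failure probability is then below $10^{-3}$.

Now fix $\mu/\nu<3$, and let $\alpha\to0$ with $\log(N+2)=o(\alpha^{-2})$. We can send $m\to0$ slowly enough that the failure probability also vanishes. Outside the exceptional event, the difference between $\Lambda/(\sigma_*\rho)$ and $\xi(s_*)$ is at most

$$
\sup_{|u|\le3m}\big(|\xi(s_*+u)-\xi(s_*)|+m|\xi(s_*+u)|\big).
$$

By stationarity, the mean of this bound tends to zero uniformly in the e-fold. Thus

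$$
\frac{\Lambda}{\sigma_*\rho}-\xi(s_*(N))\longrightarrow0\quad\text{in probability.} \tag{8}
$$

This is structural stability in a strong sense. Given the same $W$, all the equations with $\mu<3\nu$ produce the same history of $\Lambda/\rho$ to leading order.

The expansion rate does depend on the choice of equation. Consider a single fluid, with $N\to\infty$ as well. Since the error in (8) is uniformly small in mean, we may insert (8) in (4). This shows that $(w-1)/\sigma_*$ approaches

$$
k\int_0^\infty e^{-(k-\gamma)u}\,\xi\big(2\gamma(N-u)\big)\,du ,
$$

a centred Gaussian variable of variance $k/(k-\gamma)$. The variance is $(\mu+\nu)/\nu$ for dust and $A$ for radiation. The latter diverges at TrEq, which we consider next.

## 3 Results at and beyond the Trace Equation

In this section the universe contains only radiation. Define

$$
\theta=\frac{\delta}{4\sigma^2}=\frac{3\nu-\mu}{4\mu\sigma^2},\qquad c=\frac{127}{495},
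$$

with $\theta=+\infty$ for HCEq.

**Theorem 2.** *Let $\alpha\to0$. Let $\mu/\nu\in[0,\infty]$ and $N$ vary with $\alpha$ so that $\theta\to\theta_0\in[-\infty,\infty]$ and*

$$
\sigma^2N\to\infty,\qquad N\le\exp(\sigma^{-1/20}).
$$

*If $\theta_0=0$, assume that $\mu\le3\nu$. Then the probability of surviving to $N$, and the law of $3H^2/\rho$ at $N$ on surviving histories, have the following limits.*

| Range | Survival probability | Limit of $3H^2/\rho$ |
|---|---|---|
| $\theta_0=+\infty$ | $1$ | $1$ |
| $0<\theta_0<\infty$ | $1$ | $\theta_0/G_{\theta_0+c}$ |
| $\theta_0=0$, including TrEq | $1$ | $0$ |
| $-c\le\theta_0<0$ | $0$ | not applicable |
| $-\infty<\theta_0<-c$ | $\mathbb P(G_{-\theta_0-c}>-\theta_0)$ | $\infty$ |
| $\theta_0=-\infty$ | $1/2$ | $\infty$ |

*In the first three cases, $\Lambda/(\sigma\rho)$ converges in law to the entry in the last column multiplied by an independent standard normal variable.*

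Within $0\le\mu\le3\nu$, the long-time behaviour of HCEq is therefore reproduced **if and only if $(3-\mu/\nu)/\alpha^2\to\infty$**. For $0<\theta_0<\infty$, the limiting law of $\Lambda/(\sigma\rho)$ has power-law tails of index $\theta_0+c$.

The proof has three parts: pathwise control of the expansion, a calculation of the drift, and the solution of a linear equation. Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

### Pathwise control

Theorem 1 will cover $\delta>1$, so suppose that $|\delta|\le1$. Put

$$
y=\log w,\qquad L=\frac{\Lambda}{3H^2},\qquad g=\delta\Big(\frac1w-1\Big),\qquad f=y'.
$$

Equation (4) gives

$$
f=kL+g,\qquad g'=-\frac{\delta}{w}f=-(\delta+g)f . \tag{9}
$$

The memory of the light cone is carried by

$$
v_j=\frac{(8-j)!}{4!}\,\frac{(aH)^{4-j}V_j}{8\pi a^4},\qquad 0\le j\le4 .
$$

These all equal $1$ at $N=0$, and $v_4\equiv1$. Since $(\log aH)'=f/2-1$, direct calculation gives

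$$
v_j'=(8-j)(v_{j+1}-v_j)+\tfrac12(4-j)f\,v_j, \tag{10}
$$

$$
L=\frac{\sigma\xi}{\sqrt{v_0}},\qquad s'=\frac{8v_1}{v_0},\qquad R=\frac{w}{\sqrt{v_0}} . \tag{11}
$$

Suppose that $f$ has stayed in $[f_-,f_+]$, where $-1\le f_-\le0\le f_+\le2$. Comparison in (10), successively for $j=3,2,1,0$, places $v_j$ between the two equilibria

$$
\prod_{i=j}^3\Big(1-\frac{(4-i)f_\pm}{2(8-i)}\Big)^{-1}.
$$

Consequently,

$$
\tfrac12\le v_j\le7,\qquad |v_j-1|\le C\sup|f| . \tag{12}
$$

**Lemma 2.** *Suppose that $|\xi|\le K$ and $\varepsilon=\sigma K\le1/16$. Let $\zeta$ be the first moment at which $|g|=8\varepsilon$.*

1. *Up to $\zeta$ the universe does not halt, $f$ and $v_j-1$ are $O(\varepsilon)$, and $s'=8+O(\varepsilon)$.*
2. *If $\delta\ge0$, then $\zeta$ never occurs.*
3. *If $\delta<0$ and $g(\zeta)=8\varepsilon$, the universe does not halt, and $f\ge2\varepsilon$ after $\zeta$.*
4. *If $\delta<0$ and $g(\zeta)=-8\varepsilon$, the universe halts within $1/(2\varepsilon)$ further e-folds.*

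*Up to e-fold $N$, the hypothesis on $\xi$ is needed only for $s\le C(N+1/\varepsilon)$.*

*Proof.* While $-1\le f\le2$, equations (11) and (12) give $|kL|\le\sqrt2\,k\varepsilon<8\varepsilon$. Up to $\zeta$ this implies $|f|<16\varepsilon\le1$, so by continuity the condition on $f$ persists. This proves part 1.

At $|g|=8\varepsilon$, the signs of $f$ and $g$ agree. If $\delta>0$, equation (9) then drives $g$ back toward zero. If $\delta=0$, then $g\equiv0$. This proves part 2.

For $\delta<0$ we have $k<4$, and hence $|kL|<6\varepsilon$. If $g\ge8\varepsilon$, then $f>2\varepsilon$ and $g$ increases. Also $g<|\delta|\le1$, so $f<2$. This proves part 3.

For part 4 we cannot use (12) after $\zeta$, because $f$ becomes unbounded. Instead put $u_j=v_jw^{-(4-j)/2}$. These variables satisfy

$$
u_j'=(8-j)\big(u_{j+1}w^{-1/2}-u_j\big),\qquad u_4=1,\qquad R=u_0^{-1/2}.
$$

Let $w_\zeta$ be the value of $w$ at $\zeta$. The bounds $u_j\ge\frac12w_\zeta^{-(4-j)/2}$ hold at $\zeta$, and persist by comparison as long as $w\le w_\zeta$. Thus $R\le\sqrt2\,w_\zeta$, and (4) and (7) give

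$$
w'\le\delta(1-w_\zeta)+6\varepsilon w_\zeta=-2\varepsilon w_\zeta .
$$

So $w$ keeps decreasing and reaches zero within $1/(2\varepsilon)$ e-folds.

It remains to bound $s$. In parts 1–3, equation (12) gives $s'\le112$. After $\zeta$ in part 4, the last inequality gives $\int w^{-1/2}dN\le1/(\varepsilon\sqrt{w_\zeta})$. Up to $\zeta$ we have $w\ge e^{-N}$. Since $d\eta\propto e^Nw^{-1/2}dN$, the conformal age has grown by a factor of at most $e^{C(N+1/\varepsilon)}$. Equation (1) now gives the stated bound on $s$. ∎

Take $K=1/(16\sigma)$ and combine Lemmas 1 and 2 with Theorem 1, in which $A\le5$ for $\delta\ge1$. It follows that, with probability tending to one, a radiation universe survives for $\exp(\mathrm{const}/\alpha^2)$ e-folds, uniformly on the closed range $0\le\mu\le3\nu$. The failure of tracking at TrEq thus occurs long before the expansion is likely to end.

### The drift

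From now on we set

$$
K=\sigma^{-1/20},\qquad \varepsilon=\sigma^{19/20},\qquad T=e^{2K},
$$

and work on the event that $|\xi|<K$ on $[0,T]$. Its probability tends to one by Lemma 1. For $N\le e^K$ and small $\sigma$, the range of $s$ required in Lemma 2 lies within $[0,T/2]$.

Introduce a slow time, a rescaled standard Brownian motion, and the accumulated forcing:

$$
t=\sigma^2s,\qquad b(t)=\sigma B(t/\sigma^2),\qquad U=\int_0^N kL\,dN .
$$

**Lemma 3.** *Let $|\delta|\le\sigma^{1/2}$. With probability tending to one, the increments over all intervals that precede both $\zeta$ and $s=T$ satisfy*

$$
\Delta U=\Delta b-\frac c2\,\Delta t+O\big(\sigma^{2/5}(1+\Delta t)\big).
$$

*Proof.* Stop all processes at $\zeta$, or when $|\xi|$ first reaches $K$. Let $P_j=\sigma\xi(v_j-1)$. Expanding (9)–(11) with the help of Lemma 2 gives

$$
\frac{dU}{ds}=\frac{k\sigma\xi\sqrt{v_0}}{8v_1}=\frac k8\Big(\sigma\xi+\frac12P_0-P_1\Big)+O(\varepsilon^3), \tag{13}
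$$

$$
8\frac{dv_j}{ds}=(8-j)(v_{j+1}-v_j)+\frac{4-j}{2}(k\sigma\xi+g)+O(\varepsilon^2),
$$

$$
\frac{dg}{ds}=O\big(\varepsilon(\varepsilon+|\delta|)\big).
$$

For two adapted processes, write $X\simeq Y$ if

$$
(X-Y)\,ds=dQ+O(\sigma^{12/5})\,ds+O(\sigma\varepsilon)\,dB
$$

for some process $Q=O(\varepsilon^2)$. Note that $\varepsilon^2(\varepsilon+|\delta|)=O(\sigma^{12/5})$. By (5) and Itô's formula,

$$
d(\sigma^2\xi^2)=\sigma^2(1-\xi^2)\,ds+2\sigma^2\xi\,dB,
$$

$$
d(\sigma\xi g)=\Big(-\frac12\sigma\xi g+\sigma\xi\frac{dg}{ds}\Big)ds+\sigma g\,dB,
$$

$$
\begin{aligned}
8\,dP_j={}&\Big[(8-j)P_{j+1}-(12-j)P_j+\frac{4-j}{2}\big(k\sigma^2\xi^2+\sigma\xi g\big)+O(\varepsilon^3)\Big]ds\\
&+8\sigma(v_j-1)\,dB .
\end{aligned}
$$

The first two identities say that $\sigma^2\xi^2\simeq\sigma^2$ and $\sigma\xi g\simeq0$. Since $k=4+O(\sigma^{1/2})$, the third becomes

$$
(12-j)P_j\simeq(8-j)P_{j+1}+2(4-j)\sigma^2 .
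$$

Starting from $P_4=0$, we obtain

$$
P_3\simeq\frac29\sigma^2,\qquad P_2\simeq\frac8{15}\sigma^2,\qquad P_1\simeq\frac{146}{165}\sigma^2,\qquad P_0\simeq\frac{622}{495}\sigma^2 .
$$

Therefore $\frac12P_0-P_1\simeq-c\sigma^2$. By (5), $\int\xi\,ds=2\Delta B-2\Delta\xi$, so integrating (13) yields

$$
\Delta U=\frac k4\Delta b-\frac{kc}{8}\Delta t+O(\varepsilon)+O(\sigma^{2/5})\Delta t+\Delta M .
$$

Here $M$ is a continuous martingale with $d\langle M\rangle=O(\varepsilon^2)\,dt$.

Divide the range of $t$ into at most $T$ unit intervals. On each, the exponential martingale inequality shows that $M$ moves by at most $\varepsilon K$ and $b$ by at most $K$, except with probability $Ce^{-K^2/C}$. Since $Te^{-K^2/C}\to0$, these bounds hold on all the intervals at once with probability tending to one.

Hence $\Delta M=O(\varepsilon K(1+\Delta t))$ and $\Delta b=O(K(1+\Delta t))$. Both $\varepsilon K$ and $|\delta|K$ are at most $\sigma^{2/5}$, and the lemma follows. ∎

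For TrEq we have $y=U$ exactly, and $t=8\sigma^2N(1+O(\varepsilon))$. At fixed $\sigma^2N$, the variable $\log(3H^2/\rho)$ is therefore asymptotically normal, with

$$
\text{mean }-\frac{508}{495}\sigma^2N\qquad\text{and variance }\ 8\sigma^2N . \tag{14}
$$

For $N$ as in Theorem 2, $y/(\sigma^2N)\to-508/495$ in probability. This is the power law announced in the introduction. The drift arises from the correlation between Λ and the light cone that its own earlier values have shaped.

### Proof of Theorem 2 for $\mu\le3\nu$

It suffices to argue along subsequences. If $\delta\ge\sigma^{1/2}$, then $A\le5\sigma^{-1/2}$. Theorem 1 with $m=\sigma^{1/4}$ has vanishing failure probability, and gives $w\to1$ together with (8). This is the asserted result for $\theta_0=\infty$.

Now let $0\le\delta\le\sigma^{1/2}$. Survival follows from Lemma 2. Equation (4) can be written $w'=(kL-\delta)w+\delta$. With $Z=U-\delta N$, its solution as a function of $t$ is

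$$
w(t)=e^{Z(t)}\Big(1+\delta\int_0^te^{-Z}\,dN\Big),\qquad \delta\,dN=\frac\theta2\big(1+O(\varepsilon)\big)\,dt . \tag{15}
$$

First evaluate it at the deterministic time $t_*=8\sigma^2N$, which tends to infinity. The reversed process $\tilde b(u)=b(t_*)-b(t_*-u)$ is a Brownian motion. Lemma 3 gives

$$
Z(t_*)-Z(t_*-u)=\tilde b(u)-\frac{\theta+c}{2}\,u+O\big(\sigma^{2/5}(1+u)+\varepsilon\theta u\big).
$$

This places $w(t_*)$ between two explicit functionals of $\tilde b$.

If $\theta_0$ is finite, the drift is strictly negative, even when $\theta_0=0$. The term $e^{Z(t_*)}$ tends to zero. Dominated convergence and (3) give

$$
w(t_*)\longrightarrow\frac{\theta_0}{2}\int_0^\infty e^{\,\tilde b(u)-(\theta_0+c)u/2}\,du\ \overset{\rm law}{=}\ \frac{\theta_0}{G_{\theta_0+c}} .
$$

If $\theta_0=\infty$, substitute $u=2x/\theta$. The Brownian term becomes $\sqrt{2/\theta}$ times a Brownian motion in $x$. The same argument then gives $w(t_*)\to\int_0^\infty e^{-x}dx=1$.

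Next we pass from $t_*$ to the e-fold $N$. By (7) and (11), at that e-fold $s=8N-2y+O(\varepsilon)$. Since $dy/ds=O(\varepsilon)$,

$$
y|_N=y(t_*)\big(1+O(\varepsilon)\big)+O(\varepsilon^2).
$$

The two values of $w$ therefore have the same limit.

Finally, $\Lambda/(\sigma\rho)=w\xi(1+O(\varepsilon))$. Let $s_-$ be the stopping time at which the universe reaches e-fold $N-\sigma^{-1/2}$. From then until e-fold $N$, the variable $y$ changes by $O(\varepsilon\sigma^{-1/2})=o(1)$, while $s$ increases by $8\sigma^{-1/2}+o(1)$.

By (5) and the strong Markov property, $\xi(s_-+8\sigma^{-1/2})$ is the sum of two terms. One is $e^{-4\sigma^{-1/2}}\xi(s_-)=o(1)$. The other is a centred Gaussian variable, independent of the history up to $s_-$, whose variance tends to one. The remaining $o(1)$ shift in $s$ changes $\xi$ by $o(1)$ in probability. Thus at e-fold $N$, the variable $\xi$ is asymptotically standard normal and independent of $w$. ∎

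### Proof of Theorem 2 for $\mu>3\nu$

Write $\beta=-\delta\in(0,1]$. Again we argue along subsequences.

**Case 1: $\beta\le\sigma^{3/2}$.** Here $g<\beta<8\varepsilon$, so $\zeta$ can only be of the halting type in Lemma 2. At that moment, $w=\beta/(\beta+8\varepsilon)\le\sigma^{1/2}$.

Before $\zeta$, equation (15) reads $w=e^Z(1-I)$, where $I=\beta\int e^{-Z}dN$. Put $q=|\theta|-c$. Since $|\theta|\le\sigma^{-1/2}$, Lemma 3 gives

$$
Z=b+\tfrac12qt+O\big(\sigma^{2/5}(1+t)\big).
$$

Hence $I_-\le I\le I_+$, where $\omega=C\sigma^{2/5}$ and

$$
I_\pm(t)=\frac{|\theta|}{2}\,e^{\pm\omega}\int_0^te^{-b(u)-(q\mp\omega)u/2}\,du .
$$

By (3), $I_\pm(\infty)$ has the law of $e^{\pm\omega}|\theta|/G_{q\mp\omega}$ whenever $q\mp\omega>0$.

Let $t_1=4\sigma^2N$. If $I_-(t_1)>1$, then $\zeta$ occurs before $t_1$, since otherwise $w$ would become negative. The universe then halts within $\frac12N(1+O(\varepsilon))+1/(2\varepsilon)<N$ e-folds. For $-c\le\theta_0<0$, the limiting integral diverges, so this event has probability tending to one.

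For $\theta_0<-c$, the infimum of $Z$ is bounded below in probability. On the event $I_+(\infty)<1-\sigma^{1/3}$, we have $w\ge\sigma^{1/3}e^{\inf Z}$. Apart from an event of vanishing probability, this exceeds $\sigma^{1/2}$, so $\zeta$ does not occur and the universe survives.

These two events asymptotically exhaust the possibilities:

- If $\theta_0$ is finite, both $I_-(t_1)$ and $I_+(\infty)$ converge in law to $|\theta_0|/G_{|\theta_0|-c}$, which has no atoms. This gives the stated survival probability.
- If $\theta_0=-\infty$, the variables $|\theta|^{1/2}(G_{q\mp\omega}/|\theta|-1)$ are asymptotically standard normal. The errors $\omega$ and $\sigma^{1/3}$ are negligible compared with $|\theta|^{-1/2}\ge\sigma^{1/4}$. So is $I_-(\infty)-I_-(t_1)$, which equals $e^{-b(t_1)-(q+\omega)t_1/2}$ times a copy of $I_-(\infty)$. Each event therefore has limiting probability $1/2$.

On surviving histories, these limit laws show that $1-I_+(\infty)$ is of order $(1+|\theta|)^{-1/2}$ in probability. At e-fold $N$, we also have $e^Z\ge e^{qt_1/4}$ with probability tending to one. Hence $w\to\infty$.

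**Case 2: $\sigma^{3/2}\le\beta\le1$.** Now $\theta_0=-\infty$. Before $\zeta$, equations (9) and (11) give

$$
\frac{dy}{ds}=\frac k8\sigma\xi+\frac\beta8(1-e^{-y})+O(\varepsilon^2).
$$

We compare $y$ with the stationary solution of the linearized equation,

$$
J(s)=-\frac{k\sigma}{8}\int_s^\infty e^{-\beta(\tilde s-s)/8}\,\xi(\tilde s)\,d\tilde s .
$$

It is centred and Gaussian, with variance $k^2\sigma^2/(\beta(\beta+4))$. Its standard deviation is thus comparable to $\ell=\sigma/\sqrt\beta\le\sigma^{1/4}$.

With probability tending to one, on $[0,T/2]$,

$$
|J|\le5\varepsilon/\beta,\qquad |J|\le C\ell K. \tag{16}
$$

The first bound follows from $|\xi|<K$, since the part of the integral beyond $T$ is negligible. It implies $dJ/ds=O(\varepsilon)$. The second then follows from a Gaussian union bound at integer values of $s$.

Let $E=y-J$. Since $\varepsilon^2/\beta=\ell^2K^2$, we obtain

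$$
\frac{dE}{ds}=\frac\beta8\Big[e^{-J}(1-e^{-E})+O(\ell^2K^2)\Big].
$$

With probability tending to one, $|E(0)|=|J(0)|\ge\ell\sigma^{1/10}$, which is much larger than $\ell^2K^2$. Up to $\zeta$, the variable $E$ then keeps its sign and satisfies

$$
\frac{d|E|}{ds}\ge\frac{\beta}{32}\min(|E|,1). \tag{17}
$$

If $\zeta$ occurs, then $|1-e^{-y}|=8\varepsilon/\beta$ there. Either $|y|\ge\frac14$ or $|y|\ge7\varepsilon/\beta$. In both cases (16) gives $|y|>|J|$, so $g(\zeta)$ has the same sign as $E(0)$.

If $E(0)<0$, inequality (17) forces $g$ to reach $-8\varepsilon$ within $O(\beta^{-1}\log(1/\sigma))=o(N)$ e-folds. By Lemma 2, the universe halts before $N$.

If $E(0)>0$, the universe survives. Moreover $y\to\infty$, by (17) before $\zeta$ and by $f\ge2\varepsilon$ after it, since $\beta N/\log(1/\sigma)$ and $\varepsilon N$ both diverge. The two signs of $E(0)=-J(0)$ are equally likely, which completes the proof. ∎

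## 4 Conclusions

The simulations and the $\Lambda=0$ analysis of [3] left three questions:

- Does tracking follow from the stochastic equations themselves, and for how long?
- Does the marginal case TrEq belong with the stable equations?
- What happens to a fluctuating universe beyond the stable range?

For small $\alpha$ we can answer each of them.

- For fixed $\mu/\nu<3$, tracking lasts for at least $\exp(\mathrm{const}/\alpha^2)$ e-folds with high probability, for any mixture of radiation and dust. The leading history of $\Lambda/\rho$ is independent of $\mu/\nu$.
- TrEq must be removed from the range on which Λ tracks radiation. Although Λ remains of order $\alpha H^2$, both $H^2$ and Λ fall away from $\rho$. Within $0\le\mu\le3\nu$, the exact condition for recovering the behaviour of HCEq is $3-\mu/\nu\gg\alpha^2$.
- Just beyond TrEq, for $-c\le\theta_0<0$, asymptotically all radiation universes halt early. Farther out, the surviving fraction is an incomplete gamma function, and it tends to $1/2$ for every fixed $\mu/\nu>3$. In the survivors, radiation ceases to govern the expansion.

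These results have limits. Theorem 2 is asymptotic, and the explicit bound in Theorem 1 is useful only at amplitudes below those simulated in [3]. In particular, we have not derived the finite-$\alpha$ survival curves reported there. Theorem 2 also omits the approach $\theta\to0$ from below. It concerns pure radiation, and dust adds the stabilizing term $\rho_{\rm dust}/\rho$ to $\delta$ in (4). We have kept the assumption of spatial homogeneity, and have not followed the evolution after a halt.

Even so, the choice of equation has consequences in the early universe. Nucleosynthesis is sensitive to $3H^2/\rho$ during the radiation era. For fixed $\mu/\nu<3$, the variance of that ratio is asymptotically $3\sigma^2(\mu+\nu)/(3\nu-\mu)$, which is smallest for HCEq. For TrEq, equation (14) shows that the deviation accumulates over the whole preceding expansion. A nucleosynthesis bound on $\alpha$ must therefore specify which equation it assumes.
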